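\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\arad}{\overline{\operatorname{rad}}{}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bounds on the List Size of Euclidean Codes Approaching Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
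\maketitle

\begin{abstract}
A code in Euclidean space is list-decodable if no ball of a prescribed radius contains more than $L$ codewords. Such codes are the multiple sphere packings of discrete geometry. Random codes come within $\eps$ of capacity with $L=O(\eps^{-1}\log(1/\eps))$, even in the stronger average-radius sense. The 1963 bound of Blachman and Few forces only $L\ge(\frac12-o(1))/\eps$, and it has been open under both notions whether the logarithm is necessary.

Our first main result settles this question for average-radius list decoding. The logarithm is necessary for every code: at every noise level, the optimal list size lies between $\frac14-o(1)$ and $\frac12+o(1)$ times $\eps^{-1}\ln(1/\eps)$. This separates Euclidean space from Hamming space, where lists of size $O(1/\eps)$ suffice.

Our second main result concerns ordinary list decoding. Here we do not determine the order of the list size, but we raise the lower bound to $(\frac{\pi^2}{8}-o(1))/\eps$. Likewise, an $L$-fold packing of equal balls in $\R^n$ has density at most $\exp(-(\frac{\pi^2}{8}-o_L(1))\frac nL+o(n))$, which improves the classical exponent by a factor of $\pi^2/4$.

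Both proofs use a large-fiber argument on the sphere, loosely analogous to the one with which Brakensiek, Chen, Putterman, and Zhang proved a generalized Singleton bound for list recovery.
\end{abstract}

\section{Introduction}

We study how long the lists of a real-valued code must be when its rate is close to capacity. In list decoding~\cite{Eli57,Woz58}, the receiver may return several candidates, one of which must be the transmitted codeword. For real signals and adversarial noise of bounded power, this amounts to packing balls so that no point is covered more than $L$ times. In that form the problem goes back to Blachman and Few~\cite{BF63,Few64}.

For a set $\Lambda\subseteq\R^n$ of $m$ points, define its squared radius and its average squared radius by
\[
\rad^2(\Lambda)=\min_{y\in\R^n}\max_{x\in\Lambda}\|x-y\|^2,
\qquad
\arad^2(\Lambda)=\min_{y\in\R^n}\frac1m\sum_{x\in\Lambda}\|x-y\|^2 .
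\]
A \emph{code} is a finite subset $C$ of the unit ball of $\R^n$, and its rate is $\frac1n\ln|C|$. Let $\nu\in(0,1)$ be the noise-to-signal ratio. The code is \emph{$(\nu,L)$ list-decodable} if $\rad^2(\Lambda)>\nu$ for every set $\Lambda$ of $L+1$ codewords. It is \emph{$(\nu,L)$ average-radius list-decodable} if every such set satisfies the stronger condition $\arad^2(\Lambda)>\nu$.

Let $R_L(\nu)$ and $\bar R_L(\nu)$ be the largest possible rates under these two notions, taking the limit superior as $n\to\infty$. As $L$ grows, both tend to the \emph{capacity} $\frac12\ln\frac1\nu$. We denote the gaps to capacity by
\[
\Delta_L(\nu)=\tfrac12\ln\tfrac1\nu-R_L(\nu),\qquad
\bar\Delta_L(\nu)=\tfrac12\ln\tfrac1\nu-\bar R_L(\nu).
\]

\begin{fact}[\cite{BF63,Bli99,ZV22a}]\label{fact:known}
If $\nu<L/(L+1)$, then
\[
\frac12\ln\Big(1+\frac1L\Big)\le\Delta_L(\nu)\le\bar\Delta_L(\nu)\le
\frac12\ln\Big(1+\frac1L\Big)+\frac{\ln((1-\nu)(L+1))}{2L}.
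\]
\end{fact}

The first inequality is the Blachman--Few bound. The last comes from random coding with expurgation, and in average-radius form it is due to Zhang and Vatedka~\cite{ZV22a}. The two sides have orders $1/L$ and $(\log L)/L$, which leaves the following question.

\begin{question}\label{q:main}
What is the smallest list size of a Euclidean code whose rate is within $\eps$ of capacity? Is it of order $1/\eps$, or is the factor $\log(1/\eps)$ in the random coding bound unavoidable?
\end{question}

Zhang and Vatedka asked for this dependence on $\eps$ for ordinary list decoding~\cite[Section II]{ZV19}, and then studied the two notions side by side~\cite{ZV22a,ZV22b}. To our knowledge, no lower bound of order larger than $1/\eps$ was known for general codes under either notion. Our first main result answers the average-radius form of the question.

\begin{theorem}[Informal, see Theorem~\ref{thm:avg} and Corollary~\ref{cor:avg}]\label{thm:intro-avg}
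For every $\nu\in(0,1)$, as $L\to\infty$,
\[
\Big(\frac14-o(1)\Big)\frac{\ln L}{L}\le\bar\Delta_L(\nu)\le\Big(\frac12+o(1)\Big)\frac{\ln L}{L}.
\]
Hence the optimal average-radius list size at gap $\eps$ is $\Theta(\eps^{-1}\log(1/\eps))$.
\end{theorem}

The lower bound is the new part. In the Hamming metric, random codes have average-radius lists of size $O(1/\eps)$ (see~\cite{GN14}), so the two metrics require list sizes of different orders.

Theorem~\ref{thm:intro-avg} does not bound $\Delta_L(\nu)$, since a few unusually close codewords can lower an average without lowering a maximum. This raises a second question.

\begin{question}\label{q:BF}
For ordinary list decoding, is the Blachman--Few bound $\Delta_L(\nu)\ge(\frac12-o(1))/L$ asymptotically sharp?
\end{question}

The answer is no.

\begin{theorem}[Informal, see Theorem~\ref{thm:ord}]\label{thm:intro-ord}
For every $\nu\in(0,1)$, we have $\Delta_L(\nu)\ge(\frac{\pi^2}{8}-o(1))/L$ as $L\to\infty$.
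\end{theorem}

Two problems remain open. The constants in Theorem~\ref{thm:intro-avg} differ by a factor of two. Also, Theorem~\ref{thm:intro-ord} does not decide whether ordinary list decoding needs the logarithm.

\subsection{Multiple Packings of Euclidean Space}

Both results have versions without a power constraint. Suppose that every $L+1$ points of a set $X\subseteq\R^n$ have $\rad^2\ge1$. The open unit balls centered at $X$ then form an \emph{$L$-fold packing}, whose density is
\[
\limsup_{T\to\infty}\ T^{-n}\,|\{x\in X:\|x\|\le T\}|.
\]
Let $\delta_L(n)$ be the supremum of these densities, and put $\gamma_L=-\limsup_n\frac1n\ln\delta_L(n)$. Define $\bar\delta_L(n)$ and $\bar\gamma_L$ in the same way using $\arad^2$. Both exponents are finite, since $2^{-n}\le\bar\delta_L(n)\le\delta_L(n)\le L$.

The classical bound is $\gamma_L\ge\frac12\ln(1+1/L)$; see~\cite{Few64,ZV22a}. We prove that $\gamma_L\ge(\frac{\pi^2}{8}-o(1))/L$ and that $\bar\gamma_L=\Theta((\log L)/L)$.

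\subsection{Base Codewords and Their Fibers}

Our argument is loosely analogous to the proof of the generalized Singleton bound for list recovery of Brakensiek, Chen, Putterman, and Zhang~\cite{BCPZ26}, which builds on~\cite{ST20,GST24}. For a codeword $c$ and a set $I$ of coordinates, they consider the \emph{fiber} of all codewords that agree with $c$ on $I$. They find a base codeword with large fibers and draw the rest of a bad list from those fibers. The remaining coordinates are then shared evenly among the members of the list. We use spherical caps as fibers, and we choose a new base codeword inside each fiber.

The closest earlier work on the sphere is that of Blinovsky and Litsyn~\cite{BL11}, and the idea of recursing is already theirs. They recursively apply a distance-distribution bound of Ben-Haim and Litsyn~\cite{BHL08}, which rests on the linear programming method of~\cite{KL78}. As reported in~\cite{ZV22a}, they verified numerically that this improves the Blachman--Few bound at low rates, without giving an explicit expression. In Hamming space, distance distributions were applied to list decoding by Ashikhmin, Barg, and Litsyn~\cite{ABL00} and by Polyanskiy~\cite{Pol16}. Guruswami and Narayanan~\cite{GN14} lowered the average radius by placing one designated codeword near the center.

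Our analytic input is the moment inequality of Welch and Sidelnikov~\cite{Wel74,Sid74}. What we add is a fiber bound whose exponent is linear in the correlation, and two adaptive ways of applying it $L$ times.

\section{Technical Overview}

This section is informal, and the proofs do not rely on it. Throughout the paper, a bad list has $m=L+1$ points.

\subsection{Average-Radius List Decoding}

Scale the code so that it has $e^{nE/2}$ points on a sphere of squared radius $e^E$, where $E$ is twice the rate. Call such a set \emph{normalized}. Capacity then corresponds to squared radius $1$. Restricting to a random cap lowers $E$ and keeps the set normalized. Once $E$ is close to $0$, one can find $m$ points whose pairwise squared distances are at most about $2$, and whose squared radius is thus at most about $1-1/m$. This is the Blachman--Few bound. Its saving of $1/m$ comes from building the center out of an equal share of each codeword, as with the remaining coordinates in~\cite{BCPZ26}.

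\paragraph{Fibers.}
The \emph{$s$-fiber} of a codeword $x$ is the set of other codewords whose correlation with $x$ is at least $s$. In a random code, the $t$-fiber contains a $(1-t^2)^{n/2}$ fraction of the codewords. It also lies in a ball whose squared radius is smaller by the factor $1-t^2$. So the fiber is again normalized, with $E$ reduced by about $t^2$. Meanwhile, its points are within squared distance about $2(1+E-t)$ of $x$. The gain is linear in $t$, and the cost is quadratic.

\paragraph{Where the logarithm comes from.}
Choose $x_1$, pass to its fiber, choose $x_2$ there, and continue. At step $j$ we can afford $E_j\approx\frac1{4j}$ and $t_j=2E_j$, because then $E_j-E_{j+1}\approx t_j^2$. Every later codeword is within squared distance about $2(1-\frac1{4j})$ of $x_j$. The average squared radius of the list is therefore about
\[
\frac1{m^2}\sum_{j<m}2(m-j)\Big(1-\frac1{4j}\Big)=1-\frac{\ln m}{2m}+O\Big(\frac1m\Big).
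\]

\paragraph{Arbitrary codes.}
There are two difficulties. First, the fibers must be large enough up to subexponential factors. Losing a factor $e^{-an}$ at the first step, for any constant $a>0$, would outweigh a total gain of order $(\ln m)/m$. A moment of order about $t^2n$ gives this precision.

Second, we can request a correlation $t$, but the code decides the correlation $s$ at which a large fiber appears. We show that $E$ then drops by at most about $2ts-t^2$, the tangent to $s^2$ at $t$. With $t=2E$, the gain $s-E$ is at least about a quarter of the relative drop in $E$, whatever $s$ is. The gains therefore telescope.

\subsection{Ordinary List Decoding}

For the ordinary radius, the last codewords of the list must gain as well, so we spend $E$ on a different schedule. Write the squared radius of a list, relative to the current sphere, as $1-1/u$. Adding the base codeword to a list in its $s$-fiber changes $u$ to at most $1+\frac{1-s}{1+s}u$. If the code always returned $s=t$, we would have to minimize
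\[
u\approx\sum_{k=0}^{m-1}e^{-2(t_1+\dots+t_k)}\qquad\text{subject to}\qquad\sum_jt_j^2=E.
\]
The continuous version of this problem has a trigonometric solution, and the saving $1/u-E$ approaches $\pi^2/(4m)$. We use the value of the continuous problem as an induction hypothesis. The tangent bound again makes the code's choice of $s$ cancel to first order.

\subsection*{AI Disclosure}
The proofs and the text of this manuscript were produced by an AI system.

\section{The Order of the Average-Radius List Size}

In this section we prove Theorem~\ref{thm:intro-avg}. The first two subsections are used again in Section~\ref{sec:ord}.

\subsection{Caps and Extremal Radii}

Let $x$ be a point of the unit sphere $S^{n-1}$ and let $0\le s<1$. Every point $z$ of the cap $\{z\in S^{n-1}:\ip xz\ge s\}$ satisfies
\begin{equation}\label{eq:cap}
\|z-x\|^2\le2(1-s),\qquad\|z-sx\|^2\le1-s^2.
\end{equation}
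For fixed $s$, this cap has normalized measure $(1-s^2)^{n/2}e^{o(n)}$. We also use the variance identity
\begin{equation}\label{eq:var}
\arad^2(\Lambda)=\frac1{|\Lambda|^2}\sum_{\{x,x'\}\subseteq\Lambda}\|x-x'\|^2,
\end{equation}
where the sum is over unordered pairs. For a finite set $X$, let $r_m(X)$ and $\bar r_m(X)$ be the minima of $\rad^2$ and $\arad^2$ over the $m$-element subsets of $X$.

\begin{definition}
Let $E>0$. An \emph{$E$-sequence} is a sequence of codes $X_n\subseteq\R^n$, indexed by an infinite set of dimensions $n$, with $|X_n|\ge e^{nE/2-o(n)}$. It is \emph{spherical} if $X_n\subseteq S^{n-1}$ for all $n$. For $m\ge1$, put
\[
\rho_m(E)=\sup\limsup_n r_m(X_n),\qquad\bar\rho_m(E)=\sup\limsup_n\bar r_m(X_n),
\]
where the suprema range over all $E$-sequences.
\end{definition}

These quantities lie in $[0,1]$ and vanish for $m=1$. The map $x\mapsto(x,\sqrt{1-\|x\|^2})$ lifts a code to the unit sphere of $\R^{n+1}$. It decreases neither kind of radius, because an orthogonal projection undoes it. Hence the suprema may be restricted to spherical sequences. By a diagonal argument, each supremum is attained as a limit along some spherical $E$-sequence, which we call \emph{extremal}.

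The next proposition is the usual Elias--Bassalygo reduction.

\begin{proposition}\label{prop:transfer}
Let $E>0$, $m=L+1$, and $g=-\frac12\ln(e^E\rho_m(E))$. Then $\gamma_L\ge g$. If $2R_L(\nu)\ge E$, then also $\Delta_L(\nu)\ge g$. The same statements hold for the barred quantities.
\end{proposition}

\begin{proof}
Take $L$-fold packings of density $e^{-n\gamma_L-o(n)}$ in infinitely many dimensions, and put $\sigma=e^{E+2\gamma_L}$. By averaging over centers, some ball of squared radius $\sigma$ contains at least $\sigma^{n/2}e^{-n\gamma_L-o(n)}=e^{nE/2-o(n)}$ points of the packing. Rescaling these balls to unit radius gives an $E$-sequence with $r_m\ge1/\sigma$. Thus $1/\sigma\le\rho_m(E)$, which says that $\gamma_L\ge g$.

Next let $R=R_L(\nu)$, and lift $(\nu,L)$ list-decodable codes of rate $R-o(1)$ to the sphere. Choose $s\in[0,1)$ with $1-s^2=e^{E-2R}$. By averaging, some cap with parameter $s$ contains at least $e^{nE/2-o(n)}$ codewords. By \eqref{eq:cap} and rescaling, $\nu\le e^{E-2R}\rho_m(E)$, which says that $\Delta_L(\nu)\ge g$. Both arguments apply unchanged to $\arad^2$.
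\end{proof}

\subsection{A Base Codeword with a Large Fiber}

For $0<t\le1/10$, define $\kappa=t^2/(1-t^2)$ and
\[
I_t=\Big[\frac{3t}5,\ t\ln\frac et\Big],\qquad
\beta_t(s)=-\ln(1-t^2)+2\kappa\Big(\frac st-1\Big),\qquad
B(t)=\kappa\Big(1+2\ln\frac1t\Big).
\]
Note that $I_t\subseteq(0,1/2)$, and that $\beta_t$ is the tangent at $t$ to the convex function $-\ln(1-s^2)$. Using also $t^2\le-\ln(1-t^2)\le\kappa$, we obtain for all $s\in I_t$ that
\begin{equation}\label{eq:beta}
\beta_t(s)\le-\ln(1-s^2),\qquad
\frac{t^2}8\le t^2-\frac{4\kappa}5\le\beta_t(s)\le\kappa\Big(\frac{2s}t-1\Big)\le B(t).
\end{equation}

\begin{lemma}[Fiber lemma]\label{lem:fiber}
Let $0<t\le1/10$ and $E>B(t)$, and let $(X_n)$ be a spherical $E$-sequence. After passing to a subsequence, there are points $x_n\in X_n$ and numbers $s_n\in I_t$, converging to some $s\in I_t$, such that the fibers
\[
Y_n=\{z\in X_n\setminus\{x_n\}:\ip{x_n}z\ge s_n\}
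\]
satisfy $|Y_n|\ge e^{nE'/2-o(n)}$, where $E'=E-\beta_t(s)>0$.
\end{lemma}

\begin{proof}
By discarding points, we may assume that $M=|X_n|=e^{nE/2+o(n)}$. For $d\ge1$, let $c_d=\mathbb E_y\ip xy^d$, where $y$ is uniform on $S^{n-1}$. This value does not depend on the unit vector $x$.

\begin{claim}[\cite{Wel74,Sid74}]\label{cl:sid}
For every $d\ge1$, we have $M^{-2}\sum_{x,z\in X_n}\ip xz^d\ge c_d\ge0$.
\end{claim}

\begin{proof}
Let $T=M^{-1}\sum_{x\in X_n}x^{\otimes d}$ and $T_0=\mathbb E_y\,y^{\otimes d}$. The left side equals $\|T\|^2$, while $\ip T{T_0}=\|T_0\|^2=c_d$. Hence $\|T\|^2-c_d=\|T-T_0\|^2\ge0$.
\end{proof}

Choose an odd integer $D=\kappa n+O(1)$ and put $c=c_{D+1}$. Restricting the expectation to the cap with parameter $t$ gives
\begin{equation}\label{eq:c}
c\ge t^D(1-t^2)^{n/2}e^{-o(n)}\ge e^{-nB(t)/2-o(n)}.
\end{equation}
Since $E>B(t)$, we have $Mc\ge4$ for large $n$.

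Write $a_+=\max(a,0)$. As $D$ is odd, every $a\in[-1,1]$ satisfies
\[
a_+^D=\tfrac12(|a|^D+a^D)\ge\tfrac12(a^{D+1}+a^D).
\]
Claim~\ref{cl:sid}, applied with $d=D$ and $d=D+1$, shows that $\sum_{x,z\in X_n}\ip xz_+^D\ge M^2c/2$. So some $x_n\in X_n$ satisfies
\[
\sum_{z\in X_n\setminus\{x_n\}}\ip{x_n}z_+^D\ge\frac{Mc}2-1\ge\frac{Mc}4.
\]
Sort the numbers $\ip{x_n}z_+$ in this sum as $a_1\ge\dots\ge a_{M-1}$. Since $\sum_{k<M}1/k\le1+\ln M=O(n)$, there is an index $k$ with $ka_k^D\ge Mc/(4+4\ln M)$. Put $a=a_k\in(0,1]$. By \eqref{eq:c},
\begin{equation}\label{eq:k}
k\ge M\,(t/a)^D(1-t^2)^{n/2}e^{-o(n)}.
\end{equation}
Because $k\le M$, this implies
\[
\ln\frac at\ge\frac{\ln(1-t^2)}{2\kappa}-o(1)\ge-\frac12-o(1).
\]
As $e^{-1/2}>3/5$, we get $a\ge3t/5$ for large $n$. In particular, $\ln(a/t)$ is bounded.

Now set $s_n=\max\{3t/5,\ t(1+\ln(a/t))\}$. We have $s_n\in I_t$ because $a\le1$. We have $s_n\le a$ because $1+\ln v\le v$ for all $v>0$, and hence $|Y_n|\ge k$. Finally, $\ln(a/t)\le s_n/t-1$, so \eqref{eq:k} yields
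\[
\frac2n\ln|Y_n|\ge E+\ln(1-t^2)-2\kappa\ln\frac at-o(1)\ge E-\beta_t(s_n)-o(1).
\]
Pass to a subsequence along which $s_n$ converges. The inequality $E'>0$ follows from \eqref{eq:beta}.
\end{proof}

By \eqref{eq:cap}, the sets $(Y_n-s_nx_n)/\sqrt{1-s_n^2}$ form an $E'$-sequence. Therefore, for every $m\ge1$,
\begin{equation}\label{eq:fiber-radius}
\limsup_n r_m(Y_n)\le(1-s^2)\rho_m(E'),\qquad
\limsup_n\bar r_m(Y_n)\le(1-s^2)\bar\rho_m(E').
\end{equation}

\subsection{A Logarithmic Gap to Capacity}

\begin{theorem}\label{thm:avg}
There is an absolute constant $K$ such that for all $\nu\in(0,1)$ and $L\ge1$,
\[
\bar\Delta_L(\nu)\ge\frac{\ln((1-\nu)(L+1))-K}{4(L+1)},\qquad
\bar\gamma_L\ge\frac{\ln(L+1)-K}{4(L+1)}.
\]
\end{theorem}

\begin{remark}
The logarithm has the same argument as in Fact~\ref{fact:known}. Thus the two bounds on $\bar\Delta_L(\nu)$ agree within a factor $2+o(1)$ whenever $(1-\nu)L\to\infty$, even if $\nu$ varies with $L$.
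\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Put $Q_m(E)=m^2e^E\bar\rho_m(E)$. We first record the effect of a single fiber.

\begin{claim}\label{cl:rec}
Let $m\ge1$, $0<t\le1/10$, and $E>B(t)$. Then there is $s\in I_t$ with
\[
Q_{m+1}(E)\le2m\,e^E(1-s)+Q_m(E-\beta_t(s)).
\]
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:fiber} to an extremal sequence for $\bar\rho_{m+1}(E)$. Form a list from $x_n$ and an $m$-element subset of $Y_n$ that attains $\bar r_m(Y_n)$. By \eqref{eq:cap} and \eqref{eq:var},
\[
(m+1)^2\,\bar r_{m+1}(X_n)\le2m(1-s_n)+m^2\,\bar r_m(Y_n).
\]
Take limits using \eqref{eq:fiber-radius}, and multiply by $e^E$. The claim follows because $e^E(1-s^2)\le e^{E-\beta_t(s)}$ by \eqref{eq:beta}.
\end{proof}

Fix $m=L+1$ and $0<E\le1/100$. The function $B(t)/t$ is increasing on $(0,1/10]$, and it is below $1/4$ at $t=1/50$. Hence
\begin{equation}\label{eq:half}
B(2v)\le v/2\qquad\text{for }0<v\le1/100.
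\end{equation}
Starting from $E_1=E$, apply Claim~\ref{cl:rec} a total of $m-1$ times. At step $j$, apply it to $Q_{m+1-j}(E_j)$ with $t_j=2E_j$, obtain $s_j\in I_{t_j}$, and set $E_{j+1}=E_j-\beta_{t_j}(s_j)$. By \eqref{eq:beta} and \eqref{eq:half} we have $E_j/2\le E_{j+1}\le E_j$, so every step is permitted.

Since $s_j\ge6E_j/5>E_j$, we have
\[
e^{E_j}(1-s_j)\le\frac{1-s_j}{1-E_j}\le1-(s_j-E_j).
\]
As $Q_1=0$, the $m-1$ steps combine to give
\begin{equation}\label{eq:unroll}
Q_m(E)\le m(m-1)-2\sum_{j=1}^{m-1}(m-j)(s_j-E_j).
\end{equation}

\begin{claim}\label{cl:tel}
There is an absolute constant $K_1\ge0$ such that for $0\le k\le m-1$,
\[
\sum_{j=1}^k(s_j-E_j)\ge\frac14\ln\frac{(k+1)E}2-K_1.
\]
\end{claim}

\begin{proof}
Write $E_{j+1}=(1-\lambda_j)E_j$. By \eqref{eq:beta} and \eqref{eq:half},
\[
\frac{E_j}2\le\lambda_j\le\frac12,\qquad
\lambda_j\le\frac{B(2E_j)}{E_j}=O(E_j^{3/4}),\qquad
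\lambda_j\le\frac{4(s_j-E_j)}{1-4E_j^2},
\]
where the implied constant is absolute. The first bound gives $1/E_{j+1}\ge(1+\lambda_j)/E_j\ge1/E_j+1/2$. Therefore $E_j\le2/j$ for all $j\le m$.

Next, $\ln(E_j/E_{j+1})=-\ln(1-\lambda_j)\le\lambda_j+\lambda_j^2$, since $\lambda_j\le1/2$. Together with the third bound, this gives
\[
s_j-E_j\ge\frac{\lambda_j}4-\frac{E_j^2}2\ge\frac14\ln\frac{E_j}{E_{j+1}}-\frac{\lambda_j^2}4-\frac{E_j^2}2.
\]
The last two terms are $O(j^{-3/2})$, so their sum over $j$ is at most an absolute constant $K_1$. The logarithms telescope to $\frac14\ln(E/E_{k+1})$, and $E_{k+1}\le2/(k+1)$.
\end{proof}

Sum Claim~\ref{cl:tel} over $k=0,\dots,m-1$ and use $m!\ge(m/e)^m$. This gives
\[
\sum_{j=1}^{m-1}(m-j)(s_j-E_j)\ge\frac m4\ln\frac{mE}{2e}-mK_1.
\]
Substitute this into \eqref{eq:unroll} and divide by $m^2$. As $\ln(2e)<2$, we conclude that
\begin{equation}\label{eq:avg-main}
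e^E\bar\rho_m(E)\le1-\frac{\ln(mE)-4K_1}{2m}\le\exp\Big(-\frac{\ln(mE)-4K_1}{2m}\Big).
\end{equation}

Set $K=4K_1+\ln100$. The bound on $\bar\gamma_L$ follows from \eqref{eq:avg-main} and Proposition~\ref{prop:transfer} with $E=1/100$. For $\bar\Delta_L(\nu)$, put $\theta=1-\nu$ and $E=\theta/100$. If $2\bar R_L(\nu)\ge E$, the same proposition gives the required bound. Otherwise,
\[
\bar\Delta_L(\nu)\ge\frac\theta2-\frac\theta{200}\ge\frac\theta4\ge\frac{\ln(\theta m)}{4m}.\qedhere
\]
\end{proof}

\subsection{Tightness of the Logarithmic Gap}

The matching construction is due to Zhang and Vatedka. We include a short proof of the bounded case for completeness.

\begin{theorem}[\cite{ZV22a,ZV22b}]\label{thm:random}
If $\nu<L/(L+1)$, then
\[
\bar R_L(\nu)\ge R_0:=\frac12\ln\frac L{(L+1)\nu}-\frac{\ln((1-\nu)(L+1))}{2L}.
\]
Moreover, $\bar\gamma_L\le\frac12\ln(1+\frac1L)+\frac{\ln(L+1)}{2L}$ for every $L\ge1$.
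\end{theorem}

\begin{proof}
The second statement is the main theorem of~\cite{ZV22b}. For the first, let $m=L+1$ and $\theta=1-\nu$. Let $G$ be the Gram matrix of $m$ independent uniform points of $S^{n-1}$. On the set where $G$ is positive definite, its off-diagonal entries have density proportional to $(\det G)^{(n-m-1)/2}$~\cite[Section 5.1]{Mui82}. The normalizing factor is at most $n^{O_m(1)}$, as one sees by integrating over entries of size at most $1/n$.

If the points have $\arad^2\le\nu$, then the entries of $G$ sum to at least $m^2\theta$. Its largest eigenvalue $\lambda$ then satisfies $\lambda\ge m\theta>1$. Since $G$ has trace $m$, and $\lambda(m-\lambda)^L$ decreases on $[1,m]$,
\[
\det G\le\lambda\Big(\frac{m-\lambda}L\Big)^L\le m\theta\Big(\frac{m\nu}L\Big)^L=e^{-2LR_0}<1.
\]
So a random list is bad with probability at most $e^{-nLR_0+o(n)}$. For $0<R<R_0$, a sample of $M=\lceil e^{nR}\rceil$ points contains $o(M)$ bad lists in expectation. Deleting one point from each leaves a code of rate $R-o(1)$.
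\end{proof}

\begin{corollary}\label{cor:avg}
Fix $\nu\in(0,1)$. As $L\to\infty$, both $\bar\Delta_L(\nu)$ and $\bar\gamma_L$ lie between $(\frac14-o(1))\frac{\ln L}L$ and $(\frac12+o(1))\frac{\ln L}L$. As $\eps\to0$, the least $L$ with $\bar\Delta_L(\nu)\le\eps$ satisfies
\[
\Big(\frac14-o(1)\Big)\frac{\ln(1/\eps)}\eps\le L\le\Big(\frac12+o(1)\Big)\frac{\ln(1/\eps)}\eps.
\]
\end{corollary}

\begin{proof}
The first assertion combines Theorems~\ref{thm:avg} and~\ref{thm:random}, and it implies the upper bound on $L$. The gap $\bar\Delta_L(\nu)$ is non-increasing in $L$: removing the point of a list that is farthest from its centroid does not increase $\arad^2$. For fixed $\eta\in(0,\frac14)$ and small $\eps$, the first assertion gives $\bar\Delta_L(\nu)>\eps$ at $L=\lfloor(\frac14-\eta)\eps^{-1}\ln(1/\eps)\rfloor$. Hence the same holds for every smaller $L$.
\end{proof}

\section{Beyond the Blachman--Few Bound}\label{sec:ord}

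\subsection{Preliminaries}

We first bound how much the ordinary radius grows when a base codeword is added to a list.

\begin{proposition}\label{prop:add}
Let $w>p\ge0$. Suppose that $\rad^2(\Lambda)\le p$ and that $\|z-x\|^2\le w$ for all $z\in\Lambda$. Then
\[
\rad^2(\Lambda\cup\{x\})\le\frac{w^2}{4(w-p)}.
\]
\end{proposition}

\begin{proof}
For any finite set $A$, the minimax theorem gives
\[
\rad^2(A)=\max_\mu\min_y\sum_{z\in A}\mu(z)\|z-y\|^2=\max_\mu\sum_{\{z,z'\}\subseteq A}\mu(z)\mu(z')\|z-z'\|^2,
\]
where $\mu$ ranges over probability distributions on $A$. Take $A=\Lambda\cup\{x\}$ and write $a=\mu(\Lambda)$. The pairs inside $\Lambda$ contribute at most $a^2p$, and the other pairs contribute at most $a(1-a)w$. Finally, $aw-a^2(w-p)\le w^2/(4(w-p))$.
\end{proof}

Define $u_m(E)=1/(1-\rho_m(E))\in[1,\infty]$.

\begin{lemma}\label{lem:u}
Let $m\ge1$, $0<t\le1/10$, and $E>B(t)$. Then there is $s\in I_t$ with
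\begin{equation}\label{eq:u}
u_{m+1}(E)\le1+\frac{1-s}{1+s}\,u_m(E-\beta_t(s)).
\end{equation}
In particular, $u_m(E)\le m$ for all $m\ge1$ and $E>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fiber} to an extremal sequence for $\rho_{m+1}(E)$. Put $u'=u_m(E')$, which we may assume is finite. Apply Proposition~\ref{prop:add} to $x_n$ and an $m$-element subset of $Y_n$ that attains $r_m(Y_n)$. By \eqref{eq:cap} and \eqref{eq:fiber-radius}, we may take
\[
w=2(1-s)+o(1),\qquad p=(1-s^2)(1-1/u')+o(1).
\]
Here $w-p\ge(1-s)^2-o(1)>0$. In the limit,
\[
\rho_{m+1}(E)\le\frac{1-s}{(1-s)+(1+s)/u'}=1-\Big(1+\frac{1-s}{1+s}\,u'\Big)^{-1},
\]
which is \eqref{eq:u}. The last assertion follows by induction from $u_1(E)=1$, since $B(t)\to0$ as $t\to0$.
\end{proof}

Letting $E\to0$ in the bound $u_m(E)\le m$ and using Proposition~\ref{prop:transfer} recovers the Blachman--Few bound.

\subsection{List Size Lower Bound}

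\begin{theorem}\label{thm:ord}
For every $\nu\in(0,1)$,
\[
\liminf_{L\to\infty}L\,\Delta_L(\nu)\ge\frac{\pi^2}8,\qquad
\liminf_{L\to\infty}L\,\gamma_L\ge\frac{\pi^2}8.
\]
\end{theorem}

\begin{proof}
For $\psi\in(0,\pi/2)$, put
\[
z=\psi(\tan\psi-\psi),\qquad f=\frac{\sin\psi\cos\psi}\psi,\qquad\tau=\psi\tan\psi.
\]
Since $dz/d\psi=\tan\psi-\psi+\psi\tan^2\psi>0$, the map $\psi\mapsto z$ is a diffeomorphism onto $(0,\infty)$. We regard $f$ and $\tau$ as smooth positive functions of $z$. Note that $f(z)\to1$ as $z\to0$. Direct differentiation gives
\[
\frac{dz}{d\psi}=\frac{\sin\psi\cos\psi-\psi\cos2\psi}{\cos^2\psi},\qquad
\frac{df}{d\psi}=-\frac{\sin\psi\cos\psi-\psi\cos2\psi}{\psi^2}.
\]
Thus $f'(z)=-\cos^2\psi/\psi^2$, and consequently
\begin{equation}\label{eq:ident}
f+\tau f'=0,\qquad(\tau^2-z)f'=f-1.
\end{equation}

\begin{claim}\label{cl:value}
For all $Z,\eta>0$ there is an integer $m_0$ such that, whenever $m\ge1$ and $0<mE\le Z$,
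\[
u_m(E)\le(1+\eta)\,m\,f(mE)+m_0.
\]
\end{claim}

\begin{proof}
Choose $z_0\in(0,Z)$ such that $(1+\eta)f\ge1$ on $(0,z_0]$. Since $u_m(E)\le m$, the claim holds if $m\le m_0$ or $mE\le z_0$. We proceed by induction on $m$. It remains to pass from $m$ to $m+1$ when $m\ge m_0$ and $z:=(m+1)E$ lies in $[z_0,Z]$. Below, $f$, $f'$, and $\tau$ are evaluated at $z$. All implied constants depend only on $z_0$ and $Z$, and we take $m_0$ large in terms of these constants and $\eta$.

Set $t=\tau/m$. Then $t=\Theta(1/m)$ and $B(t)=O(m^{-2}\ln m)$, so $t\le1/10$ and $B(t)<E$. Let $s\in I_t$ be given by Lemma~\ref{lem:u}. We have
\[
s=O\Big(\frac{\ln m}m\Big),\qquad\beta_t(s)=2ts-t^2+O\Big(\frac{\ln m}{m^4}\Big).
\]
The number $\tilde z=m(E-\beta_t(s))$ is less than $z$, and it satisfies
\[
\tilde z=z-\frac{z+2\tau ms-\tau^2}m+O\Big(\frac1{m^2}\Big).
\]
In particular, $\tilde z=z+O(m^{-1}\ln m)$ lies in $[z_0/2,Z]$, where $f''$ is bounded. Taylor's theorem and \eqref{eq:ident} give
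\begin{align*}
\frac{1-s}{1+s}\,m\,f(\tilde z)
&=mf-2ms\,(f+\tau f')+(\tau^2-z)f'+O\Big(\frac{\ln^2m}m\Big)\\
&=(m+1)f-1+O\Big(\frac{\ln^2m}m\Big).
\end{align*}
Now \eqref{eq:u} and the induction hypothesis imply
\[
u_{m+1}(E)\le(1+\eta)(m+1)f+m_0-\eta+(1+\eta)\,O\Big(\frac{\ln^2m}m\Big).
\]
For large enough $m_0$, the last term is at most $\eta$. This completes the induction.
\end{proof}

Fix $\psi$ and the corresponding $z$. Let $m=L+1\to\infty$ and $E=z/m$. As $\eta$ is arbitrary, Claim~\ref{cl:value} gives $u_m(E)\le(f(z)+o(1))m$. Therefore
\[
-\ln\big(e^E\rho_m(E)\big)\ge\frac1{u_m(E)}-E\ge\frac{1/f(z)-z-o(1)}m=\frac{\psi^2+\psi\cot\psi-o(1)}m.
\]
For large $L$ we have $2R_L(\nu)\ge E$, because $R_L(\nu)\ge\bar R_L(\nu)\ge\frac12\ln\frac1\nu-o(1)$ by Theorem~\ref{thm:random}. By Proposition~\ref{prop:transfer}, both lower limits in the theorem are at least $\frac12(\psi^2+\psi\cot\psi)$. Letting $\psi\to\pi/2$ finishes the proof.
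\end{proof}

\begin{remark}
The Blachman--Few bound is also not attained for any fixed $L\ge1$. Take $m=L+1$ and $E=2B(t)$ with $t\to0$. Lemma~\ref{lem:u} gives $u_m(E)\le m-3t/5$, while $E=o(t)$. Hence $e^E\rho_m(E)<1-1/m$ for all small $t$. By Proposition~\ref{prop:transfer}, $\gamma_L>\frac12\ln(1+1/L)$. The same strict inequality holds for $\Delta_L(\nu)$ whenever $\nu<L/(L+1)$, since $R_L(\nu)\ge R_0>0$ in that range.
\end{remark}

\end{document}
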